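\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\Hoh}{H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\CP}{\mathbb{CP}^{\infty}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{A short proof of the uniqueness of twisted K-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Antieau, Gepner and G\'omez that
every twist of complex $K$-theory on $K(\ZZ,3)$ or $K(\ZZ/r,2)$, and every
twist of real $K$-theory on $K(\ZZ/2,2)$, comes from tensoring with line
bundles. We show that such a twist is determined by its loop map, and that
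the loop map is given by a character.
\end{abstract}

\maketitle

\section{Introduction}

Twisted $K$-theory has been constructed in many ways since the work of
Donovan and Karoubi \cite{dk}. In homotopy theory, a twist of a ring
spectrum $F$ over a space $X$ is a map $X\to BGL_1F$. A recipe for twisting
complex $K$-theory by classes in $\Hoh^3(X,\ZZ)$ is therefore a map
$K(\ZZ,3)\to BGL_1K$, and to compare recipes one must classify these maps.
The same question arises for $r$-torsion classes and for real $K$-theory.

Let $(F,T)$ be either $(K,U(1))$ or $(KO,O(1))$, so that $B^2T$ is
$K(\ZZ,3)$ or $K(\ZZ/2,2)$. Tensoring with line bundles defines an infinite
loop map $i:B^2T\to BGL_1F$, for which $\Omega i$ is the class of the
universal line bundle on $BT$. It is the inclusion of the middle factor in
the standard splittings of spaces (see \cite{mst,agg})
\begin{align*}
BGL_1K&\simeq K(\ZZ/2,1)\times K(\ZZ,3)\times BBSU_\otimes,\\
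BGL_1KO&\simeq K(\ZZ/2,1)\times K(\ZZ/2,2)\times BBSO_\otimes.
\end{align*}
Write $p:BGL_1F\to B^2T$ for the projection, so that $pi\simeq\id$. Our aim
is a simple proof of the following result of Antieau, Gepner and G\'omez
\cite[Theorems 1.1 and 3.1]{agg}.

\begin{theorem}\label{thm:main}
For every $r\geq 1$, composition with $p$ gives isomorphisms of groups
\begin{align*}
[K(\ZZ,3),BGL_1K]&\cong[K(\ZZ,3),K(\ZZ,3)]\cong\ZZ,\\
[K(\ZZ/r,2),BGL_1K]&\cong[K(\ZZ/r,2),K(\ZZ,3)]\cong\ZZ/r,\\
[K(\ZZ/2,2),BGL_1KO]&\cong[K(\ZZ/2,2),K(\ZZ/2,2)]\cong\ZZ/2.
\end{align*}
\end{theorem}

The proof in \cite{agg} starts from the $K$-theory of these
Eilenberg--MacLane spaces, computed by Anderson and Hodgkin \cite{ah}. It
passes to connective covers, exchanges the additive infinite loop structure
for the multiplicative one at each prime by the Adams--Priddy theorem
\cite{ap}, and recovers the integral statement by Mittag-Leffler arguments.

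Our approach needs none of these steps. Each of the three spaces is $BG$,
where $G=BA$ for a closed subgroup $A\subseteq T$. Looping a twist on $BG$
gives a group-like unit of $F^0(G)$, and a coefficient calculation shows
that this unit is a line bundle. It remains to see that a twist with trivial
loop map is trivial. The obstructions along the bar filtration of $BG$ live
on double suspensions, where the infinite loop structure of $GL_1F$ plays no
role. They vanish by an explicit contraction when $A$ is finite, and by
Fermat's little theorem when $A$ is the circle. The only $K$-theory
calculations we quote are that of $(\CP)^s$ and the completion theorem for
finite abelian groups.

The ingredients have a history. Studying loop maps along the bar filtration
goes back to Stasheff \cite{stasheff}. The complexes below form the first
page of the Rothenberg--Steenrod spectral sequence, which Anderson and
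Hodgkin used for their additive computation. The description of $K_0(\CP)$
by integer-valued polynomials is classical (see \cite{ahs}). Kriz and Sati
\cite[\S5.2]{ks} identified homotopy actions of $\CP$ on $K$-theory with
powers of the line bundle; compare Lemma~\ref{lem:circle}(1). The closest
work is that of Sati and Westerland \cite[\S\S1.3, 2.2]{sw}, who place the
obstructions for twists on the second page of the same spectral sequence.
They classify twists of Morava $K$- and $E$-theories using
Robinson--Goerss--Hopkins obstruction theory and the computations of Ravenel
and Wilson \cite{rw}. Our mod $\ell$ step in Lemma~\ref{lem:circle}(2) is a
height one instance of the vanishing they use. What is added here is that
this strategy works integrally, and for $KO$, with only exact sequences of
triples and a few lines of algebra.

Section~\ref{sec:computations} contains the two calculations and the
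obstruction argument, and Section~\ref{sec:uniqueness} deduces the theorem.
We do not revisit the further results of \cite{agg} on other
Eilenberg--MacLane spaces.

\medskip
\noindent\textbf{Notation:} The letter $\ell$ denotes a prime and $\ZZ_\ell$
the $\ell$-adic integers. We write $E=gl_1F$ for the spectrum of units, so
that $E^0(X)=F^0(X)^\times$ and $E^1(X)=[X,BGL_1F]$. Since $BGL_1F$ is a
connected $H$-space, based and free homotopy classes of maps into it agree.

\section{Cohomology computations}\label{sec:computations}

In this section $A\subseteq T$ is either $U(1)$ or a cyclic group of order a
power of $\ell$. We model $G=BA$ by the realization of a simplicial abelian
group, with multiplication $m$. The bar construction has face maps
$d_k:G^{s+1}\to G^s$, for $0\leq k\leq s+1$, which omit the first coordinate,
multiply two adjacent coordinates, or omit the last one. For each $q$, the
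groups $F^q(G^s)$ form a cochain complex $F^q(G^\bullet)$ with differential
$d=\sum(-1)^kd_k^*$, and likewise for $E$. A unit $u\in F^0(G)$ is
\emph{group-like} if $m^*u=u\times u$.

Write the character group $\hat A=\Hom(A,T)$ additively. Each
$a\in\hat A^s$ determines a line bundle $L^a$ on $G^s=B(A^s)$, and
$d_k^*L^a=L^{d^ka}$, where
\begin{equation}\label{eq:faces}
d^ka=\begin{cases}
(0,a_1,\dots,a_s)&k=0,\\
(a_1,\dots,a_k,a_k,\dots,a_s)&1\leq k\leq s,\\
(a_1,\dots,a_s,0)&k=s+1.
\end{cases}
\end{equation}

We begin with finite groups, treating the real and complex cases together.
Recall the completion theorem of Atiyah and Segal \cite{as}, which holds for
both $K$ and $KO$: for a finite group $P$, the natural map
$F^q_P(*)\to F^q(BP)$ is completion at the augmentation ideal of the
representation ring $F^0_P(*)$.

\begin{lemma}\label{lem:finite}
Suppose that $A$ is finite.
\begin{enumerate}
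\item Every group-like unit of $F^0(G)$ is $L^a$ for some $a\in\hat A$.
\item $\Hoh^s(F^q(G^\bullet))=0$ for all $s\geq1$ and all $q$.
\end{enumerate}
\end{lemma}

\begin{proof}
The irreducible representations of $A^s$ are one-dimensional; in the real
case this is because $|A|\leq2$. So the representation ring is the group
ring $R_s=\ZZ[\hat A^s]$, whose basis elements we also denote by $L^a$, and
decomposition into eigenbundles gives $F^q_{A^s}(*)=R_s\otimes F^q(*)$.

Let $I_s\subset R_s$ be the augmentation ideal. Its $I_s$-adic and
$\ell$-adic topologies agree. Indeed, $|A|$ kills $I_s/I_s^2\cong\hat A^s$,
and $I_s/\ell I_s$ is nilpotent because $(L^a-1)^{|A|}\equiv0\pmod\ell$. The
completion theorem therefore gives isomorphisms, compatible with the face
maps,
\begin{equation}\label{eq:completion}
F^q(G^s)\cong\bigl(\ZZ\oplus(I_s\otimes\ZZ_\ell)\bigr)\otimes F^q(*).
\end{equation}

(1) By \eqref{eq:completion}, $F^0(G^s)$ is a subring of
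$R_s\otimes\ZZ_\ell$. If $u=\sum c_aL^a$ is group-like, then
\[
\sum_a c_aL^{(a,a)}=\sum_{a,b}c_ac_bL^{(a,b)}.
\]
The $c_a$ are thus orthogonal idempotents of the domain $\ZZ_\ell$, not all
zero. One of them is $1$ and the others are $0$.

(2) For $s\geq1$ define $h:R_s\to R_{s-1}$ by
\[
h\bigl(L^{(a_1,\dots,a_s)}\bigr)=\begin{cases}
L^{(a_2,\dots,a_s)}&a_1=0,\\
0&a_1\neq0.
\end{cases}
\]
By \eqref{eq:faces}, on $R_s$ we have $hd_0^*=\id$ and $hd_k^*=d_{k-1}^*h$
for $k\geq1$, whence $hd+dh=\id$. So $R_\bullet\otimes M$ is exact in
positive degrees for every abelian group $M$. Since
$R_\bullet=\ZZ\oplus I_\bullet$ as complexes, the same holds for the
summands $\ZZ\otimes M$ and $I_\bullet\otimes M$. Now apply
\eqref{eq:completion}.
\end{proof}

Next we turn to the circle.

\begin{lemma}\label{lem:circle}
Suppose that $A=U(1)$, so that $F=K$, $G\simeq\CP$ and $\hat A=\ZZ$.
\begin{enumerate}
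\item Every group-like unit of $K^0(G)$ is $L^a$ for some $a\in\hat A$.
\item $\Hoh^s(K^q(G^\bullet))=0$ if $q$ is odd or $s\geq3$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $K^1(G^s)=0$ and $K^0(G^s)=\ZZ[[t_1,\dots,t_s]]$, with
$L^a=\prod(1+t_k)^{a_k}$. By periodicity we may assume $q=0$. Let
\[
\Lambda=\{f\in\QQ[x]:f(\ZZ)\subseteq\ZZ\},
\]
a ring with $\ZZ$-basis $\binom{x}{n}$, $n\geq0$. Regard
$C_s=\Lambda^{\otimes s}$ as a ring of functions on $\ZZ^s$. Taking the
monomials $\prod t_k^{n_k}$ to be dual to the basis
$\prod\binom{x_k}{n_k}$ identifies
\[
K^0(G^s)=\Hom(C_s,\ZZ).
\]
By the binomial theorem, $L^a$ becomes evaluation at $a$. Hence $d_k^*$ is
the transpose of the map $C_{s+1}\to C_s$, $f\mapsto f\circ d^k$: both are
continuous in the $(t_1,t_2,\dots)$-adic topologies, and they agree on the
$L^a$, which span a dense subgroup. By \eqref{eq:faces}, the map
$f\mapsto f\circ d^k$ multiplies two adjacent tensor factors or evaluates an
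outer one at $0$. Thus $K^0(G^\bullet)$ is dual to the bar complex
$C_\bullet$ of the ring $\Lambda$, augmented by $f\mapsto f(0)$.

(1) A group-like unit is now a ring homomorphism $u:\Lambda\to\ZZ$. Since
$\Lambda\otimes\QQ=\QQ[x]$, it is evaluation at the integer $a=u(x)$. So
$u=L^a$.

(2) For any field $\kappa$, the bar complex computes
\[
\Hoh_s(C_\bullet\otimes\kappa)=\Tor_s^{\Lambda\otimes\kappa}(\kappa,\kappa).
\]
For $\kappa=\QQ$ the ring is $\QQ[x]$, and these groups vanish for
$s\geq2$. For $\kappa=\FF_\ell$ they vanish for $s\geq1$, as follows. By
Fermat's little theorem, $(f^\ell-f)/\ell\in\Lambda$ for all $f\in\Lambda$.
So each element $f$ of the augmentation ideal
$\mathfrak m\subset\Lambda/\ell$ is annihilated by
$1-f^{\ell-1}\notin\mathfrak m$. Therefore $\FF_\ell$ is the localization of
$\Lambda/\ell$ at $\mathfrak m$, and in particular is flat.

Now use universal coefficients for the complex of free abelian groups
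$C_\bullet$. For $s\geq2$, the group $\Hoh_s(C_\bullet)$ is rationally
trivial. Its $\ell$-torsion is a quotient of
$\Hoh_{s+1}(C_\bullet\otimes\FF_\ell)=0$, for every $\ell$. Hence
$\Hoh_s(C_\bullet)=0$ for $s\geq2$, and so
$\Hoh^s(\Hom(C_\bullet,\ZZ))=0$ for $s\geq3$.
\end{proof}

Looping, together with the equivalence of $H$-spaces $G\simeq\Omega BG$,
defines a homomorphism
\[
\Omega:[BG,BGL_1F]\longrightarrow[G,GL_1F]=F^0(G)^\times.
\]
Its values are group-like, because a loop map is an $H$-map.

\begin{proposition}\label{prop:injective}
The homomorphism $\Omega$ is injective.
\end{proposition}

\begin{proof}
Subtracting $1$ identifies the base point components of $GL_1F$ and
$\Omega^\infty F$ as based spaces, so their loop spaces agree as loop
spaces. For $q<0$ this gives an isomorphism of groups $E^q(Y)\cong F^q(Y)$,
natural in the space $Y$. Lemmas~\ref{lem:finite}(2) and
\ref{lem:circle}(2) then show that
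\begin{equation}\label{eq:vanishing}
\Hoh^s(E^{1-s}(G^\bullet))=0\qquad\text{for all }s\geq2.
\end{equation}
(For the circle and $s=2$, note that $1-s$ is odd.)

Let $*=X_0\subset X_1\subset\cdots$ be the bar filtration of $X=BG$, so that
$X_1=\Sigma G$ and $X_s/X_{s-1}=\Sigma^sG^{\wedge s}$. For any cohomology
theory $E$ and any $q$, the groups $E^{q+s}(X_s,X_{s-1})$ and the
coboundary maps of triples form the normalized complex of $E^q(G^\bullet)$
\cite[\S5]{segal}. So \eqref{eq:vanishing} says that
\begin{equation}\label{eq:exact}
E^0(X_{s-1},X_{s-2})\xrightarrow{d}E^1(X_s,X_{s-1})
\xrightarrow{d}E^2(X_{s+1},X_s)
\end{equation}
is exact for all $s\geq2$.

Suppose that $j\in E^1(X)$ has trivial loop map. The restriction of $j$ to
$X_1$ is adjoint to $\Omega j$, so $j$ lifts to some $j_1\in E^1(X,X_1)$.
For $s\geq2$ we inductively construct $j_s\in E^1(X,X_s)$ having the same
image as $j_{s-1}$ in $E^1(X,X_{s-2})$.

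Let $c\in E^1(X_s,X_{s-1})$ be the restriction of $j_{s-1}$. It extends over
$(X_{s+1},X_{s-1})$, so $dc=0$. By \eqref{eq:exact}, $c=db$ for some
$b\in E^0(X_{s-1},X_{s-2})$. Let $\delta b\in E^1(X,X_{s-1})$ be the
coboundary of $b$ for the triple $(X,X_{s-1},X_{s-2})$. By naturality
$\delta b$ restricts to $c$, so $j_{s-1}-\delta b$ lifts to a class
$j_s\in E^1(X,X_s)$. By exactness $\delta b$ maps to zero in
$E^1(X,X_{s-2})$, so $j_s$ is as required.

The images of the $j_{s+1}$ in $E^1(X,X_s)=\tilde E^1(X/X_s)$, for
$s\geq0$, form a compatible sequence of lifts of $j$. Any compatible
sequence is the restriction of a class on the mapping telescope of
\[
X/X_0\to X/X_1\to X/X_2\to\cdots.
\]
This telescope is contractible, since $X/X_s$ is $s$-connected. Hence $j=0$.
\end{proof}

\section{Uniqueness of twisted $K$-theory}\label{sec:uniqueness}

We can now treat the three cases at once.

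\begin{proof}[Proof of Theorem~\ref{thm:main}]
The three source spaces are $B^2A$ for $A=U(1)$, $A=\ZZ/r\subset U(1)$ and
$A=O(1)$. The groups $[B^2A,B^2T]$ are the ordinary cohomology groups
$\ZZ$, $\ZZ/r$ and $\ZZ/2$ in the statement. Since $pi\simeq\id$, it is
enough to show that the homomorphism
\[
i_*:[B^2A,B^2T]\longrightarrow[B^2A,BGL_1F]
\]
is surjective, for then it is an isomorphism with inverse $p_*$.

If $A$ is finite, with Sylow subgroups $A_\ell$, then
$\bigvee B^2A_\ell\to\prod B^2A_\ell=B^2A$ is a homology isomorphism by the
K\"unneth formula. Both spaces are simply connected, so it is a homotopy
equivalence. We may therefore assume that $A$ is as in
Section~\ref{sec:computations}.

Let $j:B^2A\to BGL_1F$ be any map. The unit $\Omega j$ is group-like, so
$\Omega j=L^a$ for some character $a:A\to T$, by Lemma~\ref{lem:finite}(1)
or Lemma~\ref{lem:circle}(1). The map $i\circ B^2a$ also loops to $L^a$. By
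Proposition~\ref{prop:injective}, $j\simeq i\circ B^2a$.
\end{proof}

The absence of higher twists, from which the theorem is deduced in
\cite{agg}, is here a consequence of it.

\begin{corollary}
Every map from $K(\ZZ,3)$ or $K(\ZZ/r,2)$ to $BBSU_\otimes$ is
null-homotopic, and so is every map from $K(\ZZ/2,2)$ to $BBSO_\otimes$.
\end{corollary}

\begin{proof}
In each case the target is a retract of $BGL_1F$ on which $p$ is
null-homotopic, and $p_*$ is injective by Theorem~\ref{thm:main}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ahs}
J.~F. Adams, A.~S. Harris and R.~M. Switzer,
\emph{Hopf algebras of cooperations for real and complex $K$-theory},
Proc. London Math. Soc. (3) \textbf{23} (1971), 385--408.

\bibitem{ap}
J.~F. Adams and S.~B. Priddy, \emph{Uniqueness of $BSO$},
Math. Proc. Cambridge Philos. Soc. \textbf{80} (1976), 475--509.

\bibitem{ah}
D.~W. Anderson and L.~Hodgkin,
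\emph{The $K$-theory of Eilenberg--MacLane complexes},
Topology \textbf{7} (1968), 317--329.

\bibitem{agg}
B.~Antieau, D.~Gepner and J.~M. G\'omez,
\emph{Actions of Eilenberg--MacLane spaces on $K$-theory spectra and
uniqueness of twisted $K$-theory}, arXiv:1106.5099.

\bibitem{as}
M.~F. Atiyah and G.~B. Segal, \emph{Equivariant $K$-theory and completion},
J. Differential Geometry \textbf{3} (1969), 1--18.

\bibitem{dk}
P.~Donovan and M.~Karoubi,
\emph{Graded Brauer groups and $K$-theory with local coefficients},
Inst. Hautes \'Etudes Sci. Publ. Math. \textbf{38} (1970), 5--25.

\bibitem{ks}
I.~Kriz and H.~Sati,
\emph{Type IIB string theory, S-duality, and generalized cohomology},
Nuclear Phys. B \textbf{715} (2005), 639--664; arXiv:hep-th/0410293.

\bibitem{mst}
I.~Madsen, V.~Snaith and J.~Tornehave,
\emph{Infinite loop maps in geometric topology},
Math. Proc. Cambridge Philos. Soc. \textbf{81} (1977), 399--430.

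\bibitem{rw}
D.~C. Ravenel and W.~S. Wilson,
\emph{The Morava $K$-theories of Eilenberg--MacLane spaces and the
Conner--Floyd conjecture}, Amer. J. Math. \textbf{102} (1980), 691--748.

\bibitem{sw}
H.~Sati and C.~Westerland, \emph{Twisted Morava $K$-theory and $E$-theory},
J. Topol. \textbf{8} (2015), 887--916. Section numbers refer to
arXiv:1109.3867.

\bibitem{segal}
G.~Segal, \emph{Classifying spaces and spectral sequences},
Inst. Hautes \'Etudes Sci. Publ. Math. \textbf{34} (1968), 105--112.

\bibitem{stasheff}
J.~D. Stasheff, \emph{Homotopy associativity of $H$-spaces. I, II},
Trans. Amer. Math. Soc. \textbf{108} (1963), 275--312.

\end{thebibliography}

\end{document}
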